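\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{\bf Level sets of monostable equations\\ with arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate, up to a bounded error in time, the level sets of all solutions with values in $[0,1]$ of one-dimensional monostable reaction-diffusion equations with nondegenerate zeroes. The initial condition is only assumed to be measurable, the nonlinearity need not be of the KPP type, and the error is uniform with respect to the initial condition. The level sets lie where the convolution of the initial condition with an explicit kernel is of order one. There are three kernels, according as the minimal front is pulled, pushmi-pullyu or pushed. The result contains and sharpens the estimates of Hamel and Roques for KPP equations with smooth slowly decaying initial conditions.
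\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{cauchy}
u_t=u_{xx}+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0,
\end{equation}
and we look for the position of the level sets
$$E_\lambda(t)=\{x\in\R,\ u(t,x)=\lambda\},\qquad 0<\lambda<1,$$
in terms of $u_0$. The initial condition is any measurable function $u_0:\R\to[0,1]$. The nonlinearity is monostable: for some $\delta\in(0,1)$,
\begin{equation}\label{mono}
f\in C^{1,\delta}([0,1]),\quad f(0)=f(1)=0,\quad f>0\hbox{ in }(0,1),\quad f'(0)=1,\quad f'(1)<0.
\end{equation}
Any positive value of $f'(0)$ reduces to $1$ by scaling.

Our starting point is the main theorem of Hamel and Roques \cite{hr}. It deals with KPP nonlinearities, namely
\begin{equation}\label{kpp}
f\in C^1([0,1]),\quad f(0)=f(1)=0,\quad 0<f(\theta)\le\theta\hbox{ in }(0,1),\quad f(\theta)=\theta+O(\theta^{1+\delta})\hbox{ as }\theta\to0.
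\end{equation}
The initial condition is positive, uniformly continuous, bounded away from $0$ at $-\infty$, and it tends to $0$ at $+\infty$. Near $+\infty$ it is $C^2$, nonincreasing, and $u_0''=o(u_0)$, which implies $u_0'=o(u_0)$. The conclusion is that, for all $\eps\in(0,1)$ and $\gamma,\Gamma>0$,
\begin{equation}\label{HR}
E_\lambda(t)\subset u_0^{-1}\Big\{\big[\gamma\,e^{-(1+\eps)t},\Gamma\,e^{-(1-\eps)t}\big]\Big\}\quad\hbox{for large }t.
\end{equation}
Thus the time at which the level $\lambda$ reaches a point is known with an error $o(t)$. The $\eps$ is removed in \cite{hr} for certain very slowly decaying tails. Henderson \cite{h} removed it, and found the exact constant, when $f(\theta)/\theta$ is decreasing and the tail is monotone with $u_0'/u_0=o(1/|\ln u_0|)$. For $u_0=e^{-x^b}$ this means $b<1/2$. Periodic and almost periodic media are considered in \cite{h,lxz}, and nonlinearities with $f'(0)=0$ in \cite{a,bcz}. A description of the level sets by $u_0^{-1}$ requires a regular tail: we shall see that \eqref{HR} may fail for a nonincreasing $u_0\ge e^{-\sqrt x}$.

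For exponentially bounded initial conditions, the KPP case goes back to \cite{kpp,u,b}; see \cite{agx,z} for recent results on nearly critical tails. Outside the KPP class, the behavior depends on the traveling front $U(x-ct)$ of minimal speed $c\ge2$, which is decreasing and solves
$$U''+cU'+f(U)=0,\qquad U(-\infty)=1,\quad U(0)=1/2,\quad U(+\infty)=0.$$
Let $\alpha\in(0,1]$ be defined by $\alpha+1/\alpha=c$. Exactly one of the following holds as $z\to+\infty$, for some $A>0$ (see \cite{aw,cl}, and \cite{ahr,ahr2} for the terminology):
\begin{center}
\begin{tabular}{llll}
$f$ is {\it pulled}: & $c=2$, & $U(z)\sim Aze^{-z}$; & we set $m(t)=2t-\frac32\ln t$,\\[3pt]
$f$ is {\it pushmi-pullyu}: & $c=2$, & $U(z)\sim Ae^{-z}$; & we set $m(t)=2t-\frac12\ln t$,\\[3pt]
$f$ is {\it pushed}: & $c>2$, & $U(z)\sim Ae^{-z/\alpha}$; & we set $m(t)=ct$.
\end{tabular}
\end{center}
KPP nonlinearities are pulled, because $e^zU$ is then convex and increasing. For $f(\theta)=\theta(1-\theta)(1+a\theta)$ with $a\ge0$, the three cases are $a<2$, $a=2$ and $a>2$ \cite{had}. For steep initial conditions the front is near $m(t)$ \cite{r,g,ahr}. To our knowledge, no formula accurate up to a bounded error was known for general initial conditions, even among monotone slowly decaying ones.

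Write $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ and $K_t=e^tG_t$, so that $v(t,\cdot)=K_t*u_0$ solves the linearized equation. For $t\ge1$, define
\begin{equation}\label{kernel}
k_t(x)=\left\{\begin{array}{ll}
\dfrac{1+(m(t)-|x|)_+}{t}\,K_t(x) & \hbox{if $f$ is pulled},\\[9pt]
K_t(x) & \hbox{if $f$ is pushmi-pullyu},\\[5pt]
\big(K_t*e^{-\alpha|\cdot|}\big)(x) & \hbox{if $f$ is pushed},
\end{array}\right.
\end{equation}
and
$$W(t,\cdot)=k_t*u_0,\qquad T(x)=\inf\{t\ge1,\ W(t,x)\ge1\}.$$

\begin{theo}\label{main}
Let $f$ satisfy \eqref{mono} or \eqref{kpp}, and let $\lambda\in(0,1)$. There is a constant $C_\lambda>1$, depending only on $f$ and $\lambda$, such that, for every measurable $u_0:\R\to[0,1]$, every $t\ge C_\lambda$ and every $x\in\R$,
\begin{equation}\label{implic}
W(t,x)\le C_\lambda^{-1}\ \Longrightarrow\ u(t,x)<\lambda,\qquad\quad W(t,x)\ge C_\lambda\ \Longrightarrow\ u(t,x)>\lambda.
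\end{equation}
Moreover, $u(t,x)<\lambda$ if $t\le T(x)-C_\lambda$, and $u(t,x)>\lambda$ if $t\ge T(x)+C_\lambda$. In particular,
$$\forall\,t\ge C_\lambda,\qquad E_\lambda(t)\subset\big\{C_\lambda^{-1}<W(t,\cdot)<C_\lambda\big\}\cap\big\{|T-t|<C_\lambda\big\}.$$
\end{theo}

Compared with \eqref{HR}, all hypotheses on $u_0$ have disappeared, the KPP condition is no longer needed, and the error $o(t)$ has become $O(1)$. This is the best possible order for a function $T$ independent of $\lambda$, as constant initial conditions show. On the other hand, the theorem does not identify the bounded term, which \cite{h} does in its narrower class. Notice that, up to a bounded shift in time, the level sets depend on $f$ only through its type and its minimal speed.

When the tail is regular, the three kernels give the same answer, and \eqref{HR} is recovered for all monostable $f$, without monotonicity or differentiability of $u_0$.

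\begin{cor}\label{cor1}
Let $f$ be as in Theorem~\ref{main}. Assume that $u_0$ has a positive infimum on each half-line $(-\infty,a]$, that $u_0(+\infty)=0$, and that $u_0(x+y)/u_0(x)\to1$ as $x\to+\infty$, uniformly for $|y|\le1$. Let $\lambda\in(0,1)$.

$a)$ There is $C>1$ such that $E_\lambda(t)\subset\{C^{-1}\le v(t,\cdot)\le C\}$ for large $t$, and \eqref{HR} holds.

$b)$ If $|\ln u_0|^{3/2}$ is Lipschitz continuous near $+\infty$, then there is $C>1$ such that $E_\lambda(t)\subset u_0^{-1}\{[C^{-1}e^{-t},Ce^{-t}]\}$ for large $t$. If $u_0(x)=e^{-x^b}$ for $x\ge1$, with $0<b<1$, this conclusion holds if and only if $b\le2/3$.
\end{cor}

The theorem also tells exactly which front-like solutions stay near $m(t)$. Set $\rho(z)=1+z_+$ if $f$ is pulled, and $\rho(z)=1$ otherwise.

\begin{cor}\label{cor2}
Let $f$ be as in Theorem~\ref{main} and let $\liminf_{x\to-\infty}u_0(x)>0$. If the integral $\int_0^\infty\rho(y)e^{\alpha y}u_0(y)\,dy$ is finite, then each $E_\lambda(t)$ stays at a bounded distance from $m(t)$ as $t\to+\infty$. If it is infinite, then $u(t,m(t)+a)\to1$ for every $a\in\R$.
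\end{cor}

For a general pushmi-pullyu $f$ and initial conditions vanishing near $+\infty$, the bounded error was expected in \cite{g}, where an error $o(\ln t)$ is proved. Sharp tail conditions of this kind were obtained in \cite{bpt} for a free boundary problem.

Let us show that the type of $f$ matters even for monotone slowly decaying initial conditions. The explicit form of the kernels (see \eqref{Kz} and \eqref{phipushed} below) gives, for large $t$ and some $C=C(f)$,
\begin{equation}\label{kedge}
k_t(m(t)-z)\le C\rho(z)e^{\alpha z}\ \hbox{ for }z\in\R,\qquad k_t(m(t)-z)\ge C^{-1}\rho(z)e^{\alpha z}\ \hbox{ for }|z|\le\sqrt t.
\end{equation}
Take $L_n=2^{3^n}$ and $x_n=L_{n+1}^2$. Let $u_0=1$ on $(-\infty,x_0)$ and $u_0=e^{-L_n}$ on $[x_{n-1},x_n)$ for $n\ge1$, so that $u_0(x)\ge e^{-\sqrt x}$ for $x\ge0$. At the time $t=L_{n+1}/2$, the function $W$ is large on $(-\infty,x_n]$, and $W(t,x)=e^{-L_n}\int_{x-x_n}^\infty k_t+o(1)$ for $x>x_n$. By \eqref{kedge}, the set $E_\lambda(t)$ is at a bounded distance from
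$$x_n+2t-\tfrac32\ln t-L_n+\ln L_n,\qquad x_n+2t-\tfrac12\ln t-L_n,\qquad x_n+ct-L_n/\alpha$$
in the three respective cases. There $u_0=e^{-2t}$, so that \eqref{HR} fails.

Let us describe the proof. To decide whether $u(t,0)$ is small, we integrate $u(s,\cdot)$, for $0<s<t$, against a solution or an approximate solution of the backward linear equation. The resulting quantity $N(s)$ is comparable to $W(t,0)$ at the beginning, and we show that it is nearly conserved. Two facts are used. First, no solution is much steeper than $U$ at large time. This bounds $u$ pointwise in terms of $N$, so that the position of the front need not be known in advance. Second, when $f$ is not pulled, the leading contribution of the nonlinearity cancels, and the remainder is dominated by the time derivative of a bounded quantity.

Several ingredients come from earlier work. The steepness comparison is that of \cite{kpp}. The remainder just mentioned involves, up to its sign, the shape defect function of An, Henderson and Ryzhik \cite{ahr,ahr2}. The linear weight in the pulled kernel is modeled on Bramson's formula \cite{b}, and the test functions for $c=2$ are analogues of the additive and derivative martingales of branching Brownian motion \cite{ls}. A convolution with an exponential appears in \cite{bpt}, where it maps pushed free boundary problems to a pulled one. Our supersolution in the pushed case is a variant of those of \cite{fm,r}.

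\medskip\noindent{\bf Outline of the paper.} Theorem~\ref{main} and its corollaries are proved in Section~\ref{sec2}. The steepness estimate which they use is proved, independently, in Section~\ref{sec3}.

\section{Motion of the level sets}\label{sec2}

We first collect some properties of $U$ and two lemmas. We then prove the central Proposition~\ref{prop}, separately for $c=2$ and $c>2$, and deduce the results of the introduction.

Until the last step of the proof of Theorem~\ref{main}, $f$ satisfies \eqref{mono}, and we may take $\delta\le1/3$. Unless otherwise stated, $C$ denotes positive constants depending only on $f$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. We have $|f(u)-u|\le Cu^{1+\delta}$, $|u_x|\le C$ for $t\ge1$, and
\begin{equation}\label{heat}
G_h*u(s,\cdot)\le u(s+h,\cdot)\le e^{Ch}\,G_h*u(s,\cdot).
\end{equation}
Define $\eta$ by $-U'=\eta(U)$ and set $\beta=f/\eta$. The equation for $U$ reads $\beta=c-\eta'$. We use the following classical consequences of the asymptotic integration of this equation \cite{aw,cl}. The function $\beta$ extends to a positive continuous function on $[0,1]$, and $1-U$ decays exponentially at $-\infty$. There holds $|U'|+|U''|\le CU$, and $U(z)\asymp\rho(z)e^{-z/\alpha}$ for $z\ge0$. Finally,
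\begin{equation}\label{beta}
|\beta(\theta)-\alpha|\le C\theta^\delta\ \hbox{ if $f$ is not pulled},\qquad\beta(\theta)\ge1-C\theta^\delta\ \hbox{ if $f$ is pulled}.
\end{equation}
Set $\eps(t)=(\ln t)/t$ if $c=2$, and $\eps(t)=t^{-2}$ if $c>2$. The next lemma is proved in Section~\ref{sec3}.

\begin{lem}\label{steep}
For each $\kappa\in(0,1)$ there is $C_\kappa$ such that every solution of \eqref{cauchy} satisfies
\begin{equation}\label{steep1}
|u_x|\le\eta(u)+C_\kappa\,\eps(t)\,u^{1-\kappa}\quad\hbox{for }t\ge3.
\end{equation}
If $c=2$, there is $t_0=t_0(f)$ such that, for $t\ge t_0$, the function $Z=U^{-1}(u)$ satisfies
\begin{equation}\label{steep2}
|Z_x|\le1+t^{-2/5}\quad\hbox{wherever }\ 0\le Z\le3t^{2/5}.
\end{equation}
\end{lem}

The second lemma contains the cancellation announced in the introduction.

\begin{lem}\label{flux}
Assume that $f$ is not pulled. Let $\ell$ and $L$ be $C^1$ functions on an interval of times $s\ge3$, with $1\le L<\ell$ and $|L'|\le C_0$, and set $z=\ell(s)-|x|$. Let $\psi(s,x)$ be even and $C^1$ in $x$, write $\psi_z=-\mathrm{sgn}(x)\psi_x$, and assume that
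$$0\le\psi\le C_0e^{\alpha z}\quad\hbox{and}\quad u\le C_0e^{-\alpha z}\qquad\hbox{wherever }z\le L.$$
Then there is a $C^1$ function $M(s)$ such that
\begin{equation}\label{flux1}
\Big|\int_{z\le L}\psi\,(f(u)-u)\,dx\Big|\le M'+C\Big(\int_{z\le L}|\alpha\psi-\psi_z|\,u^{1+\delta}dx+|\ell'+c|+\eps(s)+e^{-\gamma L}\Big)
\end{equation}
and
\begin{equation}\label{flux2}
0\le M\le C\int_{z\le L}\big(e^{\gamma z}+e^{(\alpha-\gamma)z}\big)u\,dx.
\end{equation}
Here $\gamma\in(0,\alpha/2)$ and $C$ depend only on $f$ and $C_0$. In particular, $M$ is bounded by such a constant.
\end{lem}

\pf{Lemma~\ref{flux}} The set $\{z\le L\}$ consists of two half-lines, which are treated in the same way. We work in $x<0$, where $z=\ell+x$. Set
$$w=u_x+\eta(u),\qquad\Lambda(\theta)=\eta(\theta)-\theta/\alpha.$$
Then $\Lambda'=\alpha-\beta=O(\theta^\delta)$ and $\Lambda=O(\theta^{1+\delta})$. From $f=\beta\eta$ and $\beta=c-\eta'$ we get
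\begin{equation}\label{ident}
f(u)-u=\alpha\Lambda(u)+\big(\Lambda(u)\big)_x-\Lambda'(u)w,\qquad u_s+cu_x=w_x+\beta(u)w.
\end{equation}
Fix $0<\gamma<\min(\alpha\delta,\min\beta)$. Let $\zeta=\zeta_0(z-L)$, where $\zeta_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$. The strip $L-1\le z\le L$ contributes $O(e^{-\gamma L})$ to $\int\psi u^{1+\delta}$. We can therefore insert $\zeta$ in the left-hand side of \eqref{flux1}, use the first identity in \eqref{ident}, and integrate by parts. Since $\psi|\Lambda'(u)|\le Ce^{(\alpha-\gamma)z}$, it only remains to estimate $\int\zeta e^{(\alpha-\gamma)z}|w|\,dx$.

Let $\chi=\zeta\,(Ae^{\gamma z}+e^{(\alpha-\gamma)z})$ and $B=\beta(u)\chi-\chi_x$. As $\zeta_x\le0$,
$$B\ge\zeta\Big[A(\beta(u)-\gamma)e^{\gamma z}+(\beta(u)-\alpha+\gamma)e^{(\alpha-\gamma)z}\Big]\ge\frac\gamma2\,\zeta\,e^{(\alpha-\gamma)z}$$
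if $A$ is large. Indeed, $\beta(u)\ge\alpha-\gamma/2$ for $z_0\le z\le L$, with $z_0=z_0(f,C_0)$, while $e^{(\alpha-\gamma)z}\le Ce^{\gamma z}$ for $z\le z_0$. The second identity in \eqref{ident} gives
$$\int Bw\,dx=\frac{d}{ds}\int\chi u\,dx-\int(\chi_s+c\chi_x)\,u\,dx.$$
The last integral is $O(|\ell'+c|+e^{-\gamma L})$, because $u\le\min(1,C_0e^{-\alpha z})$. Moreover, \eqref{steep1} with $\kappa=\gamma/(2\alpha)$ bounds the negative part $w_-$ of $w$:
$$\int Bw_-\,dx\le C\eps(s)\int_{z\le L}\big(e^{\gamma z}+e^{(\alpha-\gamma)z}\big)u^{1-\kappa}dx\le C\eps(s).$$
Since $|w|=w+2w_-$, the lemma follows, with $M$ a constant multiple of $\int\chi u\,dx$, summed over the two half-lines.\fin

\begin{prop}\label{prop}
There are positive constants $a,b,R$ and a function $\omega$ with $\omega(+\infty)=0$, all depending only on $f$, such that, for every $u_0$, $t\ge2R$ and $x\in\R$:

$(i)$ if $W(t,x)\le a$, then $u(t-h,x)\le\omega(h)$ for $R\le h\le t/2$;

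$(ii)$ if $W(t,x)\ge b$, then $u(t+h,x)\ge1-\omega(h)$ for $h\ge0$.
\end{prop}

By translation we take $x=0$. The time $t$ is fixed, $s$ is the running time, and $\tau=t-s$. The constant $R$ will be chosen large, and the constants $C$ do not depend on it. In each case we define a positive function $\phi$ and set
$$N(s)=\int_\R\phi(s,x)\,u(s,x)\,dx.$$
It will satisfy $\phi(t-R,x)\le C_Re^{-\alpha|x|}$. To prove $(ii)$, it is then enough to bound $N(t-R)$ from below by a positive constant depending only on $f$. Indeed, $u(t-R,\cdot)$ then has a definite mass in a fixed interval. By \eqref{heat}, $u(t,\cdot)$ is larger than a fixed positive constant on $[-1,1]$. The solution starting from this constant on $[-1,1]$, and from $0$ elsewhere, converges to $1$ locally uniformly by the hair-trigger effect \cite{aw}.

\pf{Proposition~\ref{prop} when $c=2$} Let $r=3/2$ if $f$ is pulled and $r=1/2$ otherwise. For $R\le s\le t-R$, set
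$$\sigma=\frac{s\tau}{t},\qquad L=\sigma^{2/5},\qquad\ell=2\tau-r\ln\frac ts,\qquad z=\ell-|x|.$$
The function $\sigma$ is concave, $1/\sigma=1/s+1/\tau$, $|\sigma'|\le1$ and $\sigma\ge R/2$. We have $0\le\ln(t/s)\le\min(\tau/s,\ln(1+\tau))$, whence $2L+1\le\tau\le\ell\le2\tau$ for large $R$. Define
$$\phi=K_\tau(x)\,H(s,x),\qquad H=\frac1\tau+\frac{(\ell^2-x^2)_+}{\tau^2}\ \hbox{ if }r=\frac32,\qquad H=1\ \hbox{ if }r=\frac12.$$
In the first case $H\asymp(1+z_+)/\tau$. In both cases $\phi$ is nonincreasing in $|x|$. We have
\begin{equation}\label{Kz}
K_\tau(x)=(4\pi\tau)^{-1/2}e^{y-y^2/(4\tau)},\qquad y=2\tau-|x|=z+r\ln(t/s),
\end{equation}
and therefore
\begin{equation}\label{phiz}
\phi\le C\sigma^{-r}\rho(z)e^z\ \hbox{ everywhere},\qquad\phi\ge C^{-1}\sigma^{-r}\rho(z)e^z\ \hbox{ for }0\le z\le2L.
\end{equation}

\step{Step 1: $N(R)$ is comparable to $W(t,0)$, with constants depending on $R$} By \eqref{heat}, it is enough to compare $K_R*\phi(R,\cdot)$ with $k_t$. They are equal if $r=1/2$. If $r=3/2$, then
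$$\big(K_R*\phi(R,\cdot)\big)(x)=K_t(x)\;\mathbb E\,H(R,x'),\qquad x'=(1-R/t)\,x+\Xi,$$
where $\Xi$ is a centered Gaussian variable of variance at most $2R$. Also, $\ell(R)=m(t)+O(R)$ and $t/2\le t-R\le t$. For $|x|\le4t$ we have $|x'-x|\le4R+|\Xi|$. For $|x|>4t$ we have $(\ell(R)-|x'|)_+\le|\Xi|$. In both cases the expectation is comparable to $(1+(m(t)-|x|)_+)/t$.

\step{Step 2: pointwise bounds} We claim that, at any time $s$ at which $N(s)\le2$,
\begin{equation}\label{point}
u\le C\sigma^{r/5}\rho(z)e^{-z}\ \hbox{ for }z\le L,\qquad u\le Ce^{-L/3}\ \hbox{ for }z\ge L.
\end{equation}
The first bound is trivial for $z\le0$. Take a point with $0\le z\le L$, and let $Z$ be the value of $U^{-1}(\min(u,1/2))$ at this point. If $Z\ge z$, then $u\le U(z)$ and we are done. Otherwise, move towards the origin by a distance $h\in[0,L]$. Since $L\le s^{2/5}$, \eqref{steep2} shows that $u\ge U(Z+h+1)$ at the new point. With \eqref{phiz}, we obtain
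$$2\ge N(s)\ge C^{-1}\sigma^{-r}e^{z-Z}\int_0^L\rho(h)^2dh\ge C^{-1}\sigma^{-r}L^{2r}e^{z-Z}.$$
Hence $e^{-Z}\le C\sigma^{r/5}e^{-z}$. As $u\le2U(Z)\le C\rho(z)e^{-Z}$, the first bound follows. Next, $\phi\ge C^{-1}\sigma^{-r}e^L$ on the interval $\{z\ge L\}$, so that the integral of $u$ there is at most $C\sigma^re^{-L}$. Since $|u_x|\le C$, we get $u^2\le C\sigma^re^{-L}$ on this interval, which gives the second bound.

\step{Step 3: almost conservation} We claim that, on any time interval on which $N\le2$,
\begin{equation}\label{Nprime}
|N'|\le\sigma^{-2/5}M'+C\sigma^{-11/10}
\end{equation}
for some $C^1$ function $M$ with $0\le M\le C$. We start from
\begin{equation}\label{Nformula}
N'=\int K_\tau\Big(H_s+H_{xx}-\frac x\tau H_x\Big)u\,dx+\int\phi\,(f(u)-u)\,dx,
\end{equation}
where $H_{xx}$ is a measure. By \eqref{point}, the region $z\ge L$ contributes at most $Ce^{-\delta L/3}$ to the last integral.

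Suppose first that $f$ is pulled. For $|x|<\ell$, a direct computation gives
$$H_s+H_{xx}-\frac x\tau H_x=\frac{2\ell}{\tau^2}\Big(\ell'+\frac\ell\tau\Big)-\frac1{\tau^2},\qquad0\le\ell'+\frac\ell\tau\le\frac rs.$$
For $|x|>\ell$ the same expression equals $1/\tau^2$. There are also Dirac masses of weight $2\ell/\tau^2$ at $\pm\ell$. So the first term of \eqref{Nformula} is bounded by
$$\frac C\sigma\int\frac{K_\tau}\tau\,u\,dx+\frac C\tau K_\tau(\ell)\le\frac C\sigma\Big(\frac{N}{L}+\sigma^{-3/2+3/10}L^2\Big)+C\sigma^{-3/2}\le C\sigma^{-7/5}.$$
Here we used $K_\tau/\tau\le\phi/L$ for $z\ge L$, and \eqref{Kz} and \eqref{point} for $z\le L$. By \eqref{phiz}, \eqref{point} and $\delta\le1/3$,
$$\int_{z\le L}\phi\,u^{1+\delta}dx\le C\sigma^{-3/2+3(1+\delta)/10}\le C\sigma^{-11/10}.$$
This proves \eqref{Nprime} with $M=0$.

Suppose now that $f$ is pushmi-pullyu. The first term of \eqref{Nformula} vanishes. Let $\hat\ell$, $\hat L$ and $\hat z$ be obtained by subtracting $\frac1{10}\ln\sigma$ from $\ell$, $L$ and $z$. For $\hat z\le\hat L$ we have $u\le Ce^{-\hat z}$ and $\psi:=\sigma^{2/5}K_\tau\le Ce^{\hat z}$. Furthermore, $|\hat\ell'+2|\le C/\sigma$, $\eps(s)\le(\ln\sigma)/\sigma$, and
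$$|\psi-\psi_z|=\frac{|y|}{2\tau}\,\psi\le C\,\frac{|\hat z|+\ln\sigma}{\sigma}\,e^{\hat z}.$$
Lemma~\ref{flux} then yields $|N'|\le\sigma^{-2/5}\big(M'+C(\ln\sigma)/\sigma\big)+Ce^{-\delta L/3}$, and \eqref{Nprime} follows.

\step{Step 4: conclusion} Suppose that $N(R)=1$. The total variation of $\sigma^{-2/5}$ on $[R,t-R]$ is at most $CR^{-2/5}$. Integrating \eqref{Nprime}, by parts for the term $M'$, we find $|N(s)-1|\le CR^{-1/10}$ as long as $N\le2$ on $[R,s]$. Fix $R$ so that this bound is less than $1/2$. By continuity,
\begin{equation}\label{Ncons}
1/2\le N\le3/2\quad\hbox{on }[R,t-R].
\end{equation}

By Step~1 we can choose $a$ and $b$ so that $W(t,0)\le a$ implies $N(R)\le1$, and $W(t,0)\ge b$ implies $N(R)\ge1$. In the first case, we replace $u_0$ by $u_0+\theta(1-u_0)$, with $\theta\in[0,1]$ chosen so that $N(R)=1$. This is possible because $\int\phi(R,\cdot)\ge1$, and it increases $u$. Then \eqref{Ncons} and the second bound in \eqref{point}, at $x=0$, give $(i)$. In the second case, we replace $u_0$ by $\theta u_0$ so that $N(R)=1$. This decreases $u$, and $N(t-R)\ge1/2$ gives $(ii)$.\fin

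\pf{Proposition~\ref{prop} when $c>2$} Now $\alpha<1$, and we set
$$\phi(s,\cdot)=k_\tau,\qquad z=c\tau-|x|,\qquad L=(c-2\alpha)\tau.$$
Thus $N(0)=W(t,0)$ and $\phi_s+\phi_{xx}+\phi=0$. The function $\phi$ is even and nonincreasing in $|x|$. From $1+\alpha^2=c\alpha$ and
$$\int_0^\infty K_\tau(x-y)e^{-\alpha y}dy=e^{\alpha(c\tau-x)}\int_0^\infty G_\tau(x-2\alpha\tau-y)\,dy$$
we obtain
\begin{equation}\label{phipushed}
|\phi_x|\le\alpha\phi,\qquad\tfrac12e^{\alpha\min(z,L)}\le\phi\le\min(e^{\alpha z},e^\tau).
\end{equation}
The first inequality implies $\phi(s,x)\le e^{\alpha|x-y|}\phi(s,y)$. Since $\phi(s-1,\cdot)=K_1*\phi(s,\cdot)$, it also implies $\phi(s,\cdot)\le C\phi(s-1,\cdot)$. Hence, for every function $g\ge0$,
\begin{equation}\label{harnack}
\phi(s,x)\,(G_1*g)(x)\le C\int e^{-|x-y|}\phi(s-1,y)\,g(y)\,dy.
\end{equation}

\step{Proof of $(ii)$} By \eqref{heat}, $N(s-h)\le e^hN(s)$. Take $b=e^R$, so that $N(R)\ge1$. Multiplying $u_0$ by a constant in $(0,1]$, we may assume that $\max_{[R,t-R]}N=1$. By \eqref{heat} and \eqref{harnack}, $\phi u\le CN(s-1)\le C$ for $R\le s\le t-R$. Thus $u\le Ce^{-\alpha\min(z,L)}$.

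We apply Lemma~\ref{flux} with $\psi=\phi$ and $\ell=c\tau$. For $x<0$,
$$0\le\alpha\phi-\phi_x=2\alpha\int_0^\infty K_\tau(x-y)e^{-\alpha y}dy\le2K_\tau(x).$$
Fix $\mu$ with $\alpha<\mu<\min(1,\alpha(1+\delta))$. Then $K_\tau(x)\le e^{(1+\mu^2-c\mu)\tau}e^{\mu z}$, where $1+\mu^2-c\mu<0$, and $\int_{z\le L}e^{\mu z}u^{1+\delta}\le C$. The region $z\ge L$ contributes at most $Ce^{-\alpha\delta L}$ to $N'=\int\phi\,(f(u)-u)$. Altogether,
$$|N'|\le M'+C\big(e^{-\tau/C}+s^{-2}\big).$$
We integrate from a maximum point of $N$ to $t-R$ and get
$$1\le N(t-R)+M(t-R)+C/R.$$
For any $Y>0$, splitting \eqref{flux2} at $z=-Y$ and using \eqref{phipushed} gives $M\le Ce^{-\gamma Y}+C_YN$. With $R$ and $Y$ large and fixed, we conclude that $N(t-R)\ge1/(2+2C_Y)$. This proves $(ii)$.

\step{Proof of $(i)$} Let $\langle x\rangle$ be an even convex $C^2$ function equal to $|x|$ for $|x|\ge1$. From now on $z=c\tau-\langle x\rangle$, which changes $z$ by at most $1$. Since $z\le c\tau$, \eqref{phipushed} gives
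\begin{equation}\label{philow}
\phi\ge C^{-1}e^{\gamma_1z}\ \hbox{ for }z\ge0,\qquad\gamma_1=\alpha(c-2\alpha)/c.
\end{equation}
Set $\gamma_2=\frac12\min(\delta\gamma_1,c-2\alpha)$ and $P=1+\frac{\gamma_2^2}8e^{-\gamma_2|z|}$. Let $q\ge0$ solve the linear problem
$$q_s=q_{xx}+Pq+C_1e^{-c\tau/\alpha}\,\mathbf 1_{[-1,1]}(x),\qquad q(0,\cdot)=C_1u_0.$$
We choose $C_1=C_1(f)$ so large that $q(1,\cdot)\ge u(1,\cdot)$, and that the source term dominates $|U''(z-\xi)|+\langle x\rangle''|U'(z-\xi)|$ for $|x|\le1$, $\tau\ge1$ and $0\le\xi\le1$.

Let $J(z)=1+\frac{\gamma_2}2\int_{-\infty}^ze^{-\gamma_2|y|}dy$, so that $1\le J\le2$ and $|J''|\le\gamma_2J'$. Since $z_s=-c$, $|z_x|\le1$, $z_{xx}\le0$ and $|\phi_x|\le\alpha\phi$,
$$(\partial_s+\partial_{xx}+P)(J\phi)\le(-c+2\alpha+\gamma_2)J'\phi+2(P-1)\phi\le-\frac{\gamma_2^2}4e^{-\gamma_2|z|}\phi.$$
We multiply by $q$ and integrate, using $\phi\le e^\tau$ and $c/\alpha\ge2$ for the source term. With $\nu=W(t,0)+e^{-R}$, we get
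\begin{equation}\label{qint}
\int\phi q\,(s,x)\,dx+\int_0^s\!\!\int e^{-\gamma_2|z|}\phi q\le C\nu\qquad\hbox{for }s\le t-R.
\end{equation}
For $s\ge1$, Duhamel's formula gives $q(s,\cdot)\le CG_1*q(s-1,\cdot)+Ce^{-c\tau/\alpha}$. By \eqref{harnack},
$$\phi q\,(s,x)\le C\int e^{-|x-y|}\phi q\,(s-1,y)\,dy+Ce^{-\tau}.$$
If $|z(s,x)|\le A$, then $\phi(s,x)\ge C_A^{-1}$ and $e^{-|x-y|}\le C_Ae^{-\gamma_2|z(s-1,y)|}$. Hence \eqref{qint} yields, for every $A>0$,
\begin{equation}\label{qpoint}
\phi q\le C\nu\ \hbox{ for }1\le s\le t-R,\qquad\int_1^{t-R}Q(s)\,ds\le C_A\nu,\quad\hbox{where }Q(s)=\sup_{|z|\le A}q(s,\cdot).
\end{equation}

Extend $f$ linearly beyond $1$, as a $C^1$ function, and assume $\nu\le1$. Consider
$$\overline u=U(z-\xi(s))+q,\qquad\xi(s)=C_2\int_1^sQ.$$
As long as $\xi\le1$, and with $U,U'$ evaluated at $z-\xi$,
$$\overline u_s-\overline u_{xx}-f(\overline u)\ge\xi'|U'|+Pq-\big(f(U+q)-f(U)\big).$$
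We claim that the right-hand side is nonnegative if $A$, and then $C_2$, are chosen large.
\begin{itemize}
\item For $z\le-A$, we have $f'\le1\le P$ on $[U,+\infty)$.
\item For $z\ge A$, \eqref{philow} and \eqref{qpoint} give $U+q\le Ce^{-\gamma_1z}$. So $f'\le1+Ce^{-2\gamma_2z}\le P$ on $[U,U+q]$.
\item For $|z|\le A$, we have $\xi'|U'|\ge\|f'\|_\infty q$ as soon as $C_2\min_{[-A-1,A]}|U'|\ge\|f'\|_\infty$.
\end{itemize}
Finally, we choose $a$ small and $R$ large, so that $W(t,0)\le a$ implies $\nu\le1$ and $C_2C_A\nu\le1$. Then $\xi\le1$ on $[1,t-R]$, and $u\le\overline u$ there by the comparison principle. At $x=0$ this gives $u(s,0)\le Ce^{-\gamma_1c\tau}$, which proves $(i)$. Both $(i)$ and $(ii)$ remain true when $R$ is increased afterwards, so a common value can be used.\fin

\pf{Theorem~\ref{main}} We first observe that, for $h\ge0$,
\begin{equation}\label{shift}
W(t+h,x)\ge C^{-1}e^{h/2}W(t,x)\ \ (t\ge1),\qquad W(t+h,x)\le C_h\big(W(t,x)+e^{-t}\big)\ \ (t\ge1+h).
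\end{equation}
The first inequality follows from $K_{t+h}\ge e^h(1+h)^{-1/2}K_t$ and the monotonicity of $m$. For the second one, if $c>2$, then $k_{t+h}=K_h*k_t\le C_hk_t$ by \eqref{phipushed}. If $c=2$, then $k_{t+h}\le C_hk_t$ on $[-6t,6t]$, and the integral of $k_{t+h}$ outside this interval is at most $e^{-t}$.

Assume \eqref{mono}. Given $\lambda$, fix $h\ge R$ such that $\omega(h)<\min(\lambda,1-\lambda)$, and let $t$ be large. If $W(t,x)$ is small enough, then $W(t+h,x)\le a$ by \eqref{shift}, and Proposition~\ref{prop} gives $u(t,x)<\lambda$. If $W(t,x)$ is large enough, then $W(t-h,x)\ge b$, and $u(t,x)>\lambda$. All thresholds depend only on $f$ and $\lambda$, so \eqref{implic} is proved.

Assume now \eqref{kpp}. Let $\overline f$ be a smooth KPP function satisfying \eqref{mono}, with $\overline f(\theta)=\theta$ on $[0,1/2]$. Then $u/2$ is a subsolution of the equation with nonlinearity $\overline f$, which gives the first implication in \eqref{implic}. Let $\widetilde u$ be the solution with nonlinearity $\theta-\theta^{1+\delta}$ and initial condition $u_0$. For $\theta_1>0$ small, $\theta_1\widetilde u$ is a subsolution of \eqref{cauchy}. Hence, for any fixed $h$, we have $u(t-h,x)\ge\theta_1/2$ as soon as $t$ and $W(t,x)$ are large enough. The gradient bound and the hair-trigger effect then give $u(t,x)>\lambda$, if $h$ has been chosen large in terms of $f$ and $\lambda$.

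Lastly, if $u_0\not\equiv0$, the first inequality in \eqref{shift} shows that $T$ is finite, that $W(t,x)\ge C^{-1}e^{h/2}$ for $t\ge T(x)+h$, and that $W(t,x)\le Ce^{-h/2}$ for $1\le t\le T(x)-h$. The statements about $T$ follow, after increasing $C_\lambda$.\fin

\pf{Corollary~\ref{cor1}} Here the constants may depend on $u_0$ and $\lambda$. For every $\eps\in(0,1)$, the assumptions give $u_0(y)\le C_\eps e^{\eps|x-y|}u_0(x)$ for all $x,y\in\R$. The same inequality then holds for $v(t,\cdot)$, and
\begin{equation}\label{vu0}
C_\eps^{-1}e^{(1-\eps)t}u_0(x)\le v(t,x)\le C_\eps e^{(1+\eps)t}u_0(x)\qquad\hbox{for }t\ge1.
\end{equation}
If $f$ is pushed, taking $\eps<\alpha$ gives $W=e^{-\alpha|\cdot|}*v\asymp v$. If $f$ is pulled, then $k_t\le3K_t$, and $k_t\asymp K_t$ on $[-t,t]$. The points $y$ with $|x-y|\ge t$ contribute at most $Ce^{7t/8}u_0(x)=o(v(t,x))$ to $v(t,x)$. Thus $W\asymp v$ for large $t$ in all cases. Part $a)$ follows from Theorem~\ref{main} and \eqref{vu0}, since $\eps$ is arbitrary.

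Let $g=-\ln u_0$. If $g^{3/2}$ is Lipschitz continuous near $+\infty$, then
$$|g(y)-g(x)|\le C\big(1+|x-y|/\sqrt{g(x)}\big)$$
for large $x$ and all $y$. For $x\in E_\lambda(t)$ we have $g(x)\sim t$ by \eqref{HR}, whence $G_t*u_0(x)\asymp u_0(x)$. This proves the first assertion of $b)$, which covers $g=x^b$ with $b\le2/3$. If $b>2/3$, the points of $E_\lambda(t)$, which is nonempty for large $t$, satisfy $x\sim t^{1/b}$, so that $tg'(x)^2\to+\infty$. By concavity, $u_0(y)\ge u_0(x)e^{-g'(x)(y-x)}$ for $y\ge1$. Hence $v(t,x)\ge\frac12e^{t+tg'(x)^2}u_0(x)$ for large $t$, and $e^tu_0(x)\to0$ on $E_\lambda(t)$.\fin

\pf{Corollary~\ref{cor2}} Set $I(a)=\int_\R\rho(y-a)e^{\alpha(y-a)}u_0(y)\,dy$. By \eqref{kedge},
$$W(t,m(t)+a)\le CI(a)\ \hbox{ for large $t$ and all $a$},\qquad\liminf_{t\to+\infty}W(t,m(t)+a)\ge C^{-1}I(a).$$
If $I(0)=+\infty$, then $I\equiv+\infty$, and Theorem~\ref{main} gives the second assertion. If $I(0)<+\infty$, then $I(+\infty)=0$, so that $u(t,\cdot)<\lambda$ on some half-line $[m(t)+C,+\infty)$. Moreover, $u_0$ is larger than a nonincreasing step function, for which $W(t,\cdot)$ is nonincreasing and $I(-\infty)=+\infty$. Hence $u(t,\cdot)>\lambda$ on some half-line $(-\infty,m(t)-C]$.\fin

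\section{Steepness at large time}\label{sec3}

In this section we prove Lemma~\ref{steep}. Every solution is less steep than the solution starting from a step function. For the latter, a rough bound on the position of the front turns into a rate of convergence of the slopes.

\pf{Lemma~\ref{steep}} We may assume $0<u<1$. For $0\le g\le1$, H\"older's inequality gives $|G_h'|*g\le C_\kappa h^{-1/2}(G_h*g)^{1-\kappa}$. We insert this in
$$u_x(t,\cdot)=G_1'*u(t-1,\cdot)+\int_0^1G_h'*f(u(t-h,\cdot))\,dh$$
and use $f(u)\le Cu$ and \eqref{heat}. We obtain, for every $\kappa\in(0,1)$,
\begin{equation}\label{crude}
|u_x|\le C_\kappa u^{1-\kappa}\qquad\hbox{for }t\ge1.
\end{equation}
In particular, it is enough to consider large times.

Let $V$ be the solution with initial condition $\mathbf 1_{(-\infty,0)}$. For $t>0$ it decreases from $1$ to $0$, with $V_x<0$. Define $X$ and $p$ by
$$V(t,X(t,\theta))=\theta,\qquad p(t,\theta)=-V_x(t,X(t,\theta)),\qquad0<\theta<1.$$
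For each $a\in\R$, the difference $V(t,\cdot-a)-u(t,\cdot)$ is initially nonnegative on the left of $a$ and nonpositive on its right. By the classical argument of \cite{kpp} (see also \cite{b,u}), it can later change sign only from $+$ to $-$, and so its derivative is nonpositive at its zeroes. Applying this also to $u(t,-x)$, we get
\begin{equation}\label{kppsteep}
|u_x(t,x)|\le p(t,u(t,x)).
\end{equation}
The choices $u=U(x-ct)$ and $u=V(t+h,x)$ show that $d:=p-\eta$ is nonnegative and that $p$ is nonincreasing in $t$.

\step{The case $c>2$} Rothe's theorem \cite{r} (see also the account in \cite{ahr2}) states the following for pushed $f$. A solution whose initial condition is bounded away from $0$ at $-\infty$, and is $O(e^{-\mu x})$ at $+\infty$ for some $\mu>\alpha$, converges uniformly and exponentially in time to a shift of $U(x-ct)$. This applies to $V(1+\cdot,\cdot)$. By parabolic estimates the derivative converges at the same rate, and since $\eta$ is Lipschitz continuous, $d\le Ce^{-t/C}$. Interpolation between this bound and \eqref{crude} gives \eqref{steep1}.

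\step{The case $c=2$} Let
$$\overline X(t)=\int_0^1X(t,\theta)\,d\theta=\int_\R\big(V(t,x)-V(0,x)\big)dx.$$
Then $\overline X'=\int_\R f(V)\,dx=\int_0^1f/p\,d\theta$. Since $\int_0^1f/\eta=\int_0^1(2-\eta')=2$, the function
$$D(t):=2-\overline X'(t)=\int_0^1f\Big(\frac1\eta-\frac1p\Big)d\theta$$
is nonnegative and nonincreasing. For $\theta_1>0$ small, $V\ge\theta_1\widetilde V$, where $\widetilde V$ has the same initial condition and the nonlinearity $\theta-\theta^{1+\delta}$. By Bramson's theorem \cite{b}, the level $1/2$ of $\widetilde V$ is at $2t-\frac32\ln t+O(1)$. Therefore $X(t,\theta_1/2)\ge2t-C\ln t$. Since $X_\theta=-1/p\ge-1/\eta$ and $1-U$ is integrable at $-\infty$, we deduce $\overline X(t)\ge2t-C\ln t$. Thus $tD(t)\le\int_0^tD=2t-\overline X(t)\le C\ln t$, that is,
\begin{equation}\label{Dbound}
D(t)\le C\eps(t).
\end{equation}

Fix $t$ and set
$$S(\theta)=d(t,\theta)-\int_0^\theta f\Big(\frac1\eta-\frac1p\Big).$$
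Then $d-D\le S\le d$, $S(0)=0$ and $S(1)=-D$. The equation for $V$ gives $X_t=p_\theta+f/p$, whence $S'=X_t-2$. For $\theta<\theta'$, the distance $X(t,\theta)-X(t,\theta')=\int_\theta^{\theta'}1/p$ is nondecreasing in $t$. So $X_t$ is nonincreasing in $\theta$, and $S$ is concave.

Since $p\le C$, the definition of $D$ gives $\int_{1/4}^{3/4}d\le CD$. The nonnegative concave function $S+D$ is therefore at most $CD$ at some point of $[1/4,3/4]$, and hence at most $CD$ on the whole of $[0,1]$. With \eqref{Dbound} and the concavity again, this yields
\begin{equation}\label{dS}
d\le C\eps(t)\ \hbox{ in }(0,1),\qquad S'\ge-C\eps(t)\ \hbox{ in }(0,1/2].
\end{equation}

Now let $g(Z)=(d/\eta)(t,U(Z))\ge0$ for $Z\ge0$. Using $d_\theta=S'+\beta g/(1+g)$ and $\eta'=2-\beta$, we find
$$g'=-S'+(2-\beta)g-\frac{\beta g}{1+g}\le C\eps(t)+\big[2(1-\beta)_++\beta g\big]\,g,\qquad g(0)\le C\eps(t),$$
where $S'$ and $\beta$ are evaluated at $U(Z)$. By \eqref{beta}, $(1-\beta(U))_+$ is integrable on $(0,+\infty)$. Gronwall's lemma gives
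\begin{equation}\label{gbound}
g(Z)\le C\eps(t)(1+Z)
\end{equation}
as long as $\int_0^Zg\le1$. Since $\eps(t)\,t^{4/5}\to0$, a continuity argument shows that \eqref{gbound} holds for all $0\le Z\le3t^{2/5}$ when $t$ is large.

By \eqref{kppsteep}, the function $Z=U^{-1}(u)$ satisfies $|Z_x|\le1+g(Z)$ where $Z\ge0$, and \eqref{steep2} follows. Finally, \eqref{steep1} follows from \eqref{dS} where $u\ge1/2$. Where $U(3t^{2/5})\le u\le1/2$, it follows from \eqref{gbound}, because $\eta(u)(1+Z)\le C_\kappa u^{1-\kappa}$. Where $u<U(3t^{2/5})$, it follows from \eqref{crude} with $\kappa/2$ in place of $\kappa$. This completes the proof.\fin

\end{document}
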